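\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[proposition]{Note}
\numberwithin{equation}{section}

\newcommand{\bG}{\overline{\Gamma}}
\newcommand{\dv}{d_{\mathrm v}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator*{\osc}{osc}

\title[Random Walks at the Spectral Radius]{Random Walks on Hyperbolic Groups at the Spectral Radius: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorems of Gou\"ezel and Lalley on
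symmetric finite-range random walks on co-compact Fuchsian groups:
exponential decay of the Green's function and Ancona's inequalities at
the radius of convergence $R$, the identification of the Martin
boundary, the H\"older continuity of the Martin kernel, and the local
limit theorem $p^n(x,y)\sim C_{x,y}R^{-n}n^{-3/2}$. The argument applies
to every non-elementary hyperbolic group. It uses no barriers, no relative
Ancona inequalities, no automatic structure and no thermodynamic
formalism.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Green's function and the Martin boundary}
Let $\Gamma$ be a non-elementary hyperbolic group, with Gromov boundary
$\partial\Gamma$ and compactification $\bG=\Gamma\cup\partial\Gamma$. The
example to keep in mind is a co-compact Fuchsian group, for which
$\partial\Gamma=S^1$. \emph{Throughout the paper}, $p(x,y)=p(1,x^{-1}y)$
is the transition kernel of a symmetric random walk on $\Gamma$ whose step
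distribution has finite support, and this support generates $\Gamma$. We
write $d$ for the word metric defined by the support, and $|x|=d(1,x)$.
The \emph{Green's function} and the \emph{Martin kernel} are
\[
  G_r(x,y)=\sum_{n\ge0}p^n(x,y)r^n,
  \qquad K_r(x,y)=\frac{G_r(x,y)}{G_r(1,y)} .
\]
Let $R$ be the radius of convergence of the series. Since $\Gamma$ is
nonamenable, $R>1$ (Kesten) and $G_R(x,y)<\infty$ (Guivarc'h); see
\cite[\S12 and Theorem~7.8]{woess}. A function $u$ is
\emph{$r$-harmonic} if $u(x)=r\sum_yp(x,y)u(y)$ for all $x$.

The four theorems of this introduction are due to Gou\"ezel and Lalley
\cite{GL} for co-compact Fuchsian groups and to Gou\"ezel \cite{G} in
general. Our purpose is to prove them more simply. The first extends to
$r=R$ the description of the Martin boundary that Ancona \cite{ancona}
obtained for $r<R$.

\begin{theorem}\label{thm:martin}
For every $r\in[1,R]$ the Martin boundary for $r$-potentials is
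$\partial\Gamma$, and all its points are minimal. There are $\varrho<1$
and constants $C_x$, independent of $r$, such that for every geodesic ray
$1=y_0,y_1,\dots$ with limit $\xi$,
\[
  |K_r(x,y_n)-K_r(x,\xi)|\le C_x\varrho^n .
\]
The function $K_r(x,\cdot)$ is H\"older continuous on $\partial\Gamma$,
with an exponent independent of $x$ and $r$ and a constant independent
of $r$.
\end{theorem}

\subsection{Ancona's inequalities at the spectral radius}
Theorem~\ref{thm:martin} is derived from the following estimates.

\begin{theorem}\label{thm:ancona}
There are $C<\infty$ and $\varrho<1$ such that
\begin{enumerate}
\item[(A)] $G_R(1,x)\le C\varrho^{|x|}$ for all $x\in\Gamma$; and
\item[(B)] $G_r(x,y)\le C\,G_r(x,z)G_r(z,y)$ whenever $1\le r\le R$ and
$z$ lies on a geodesic segment from $x$ to $y$.
\end{enumerate}
\end{theorem}

The known proofs first show that paths avoiding a large ball have
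superexponentially small weight. They do so by constructing barriers. In
\cite{GL} the barriers come from trajectories of the walk, and planarity
is needed. In \cite{G} they are random cones in a real hyperbolic space
into which $\Gamma$ has been embedded. A multiscale path decomposition
then gives (B), together with a version of (B) relative to subdomains,
which is needed for H\"older continuity.

We obtain the superexponential estimate from one observation. The square
root of the Green operator is convolution by a function whose
$\ell^2$-norm is $G_r(1,1)^{1/2}$, and this stays bounded as $r\to R$. The
rapid decay property of $\Gamma$ turns the observation into a Hardy
inequality (Lemma~\ref{lem:hardy}). Rapid decay appears in \cite{GL} for
a different purpose, a polynomial lower bound on $R^np^n(1,1)$. We then
prove (B) by moving $x$ and $y$ towards $z$ one sphere at a time. This
induction is a streamlined form of an argument of Gekhtman, Gerasimov,
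Potyagailo and Yang \cite{GGPY}, which Dussaule and Gekhtman \cite{DG}
carried to the spectral radius with the techniques of \cite{G}. H\"older
continuity follows from a decay of oscillations, as in
\cite{AS,INO,GL}, but we need only the global inequality (B) for it.

\begin{note}
The choice of word metric is immaterial. By the stability of
quasi-geodesics, a point $z$ on a geodesic from $x$ to $y$ for another
word metric has bounded Gromov product $(x|y)_z$, and along a ray for that
metric $(y_n|y_m)_1\ge cn-C$ for $m\ge n$. Our proofs use only such
bounds, so Theorems~\ref{thm:martin} and~\ref{thm:ancona} hold for every
word metric. In the Fuchsian case the visual metrics on $S^1$ are H\"older
equivalent to the Euclidean one. The range $1\le r\le R$ is that of
\cite[\S4]{GL}; the proofs are unchanged if $1$ is replaced by any fixed
$r_0>0$.
\end{note}

\subsection{The critical exponent and the local limit theorem}
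The Green's function has a square-root singularity at $R$, and this
governs the transition probabilities.

\begin{theorem}\label{thm:exponent}
For all $x,y\in\Gamma$ there is $A_{x,y}>0$ such that, as $r\uparrow R$,
\[
  \frac{d}{dr}G_r(x,y)\sim\frac{A_{x,y}}{2\sqrt{R-r}},
  \qquad G_R(x,y)-G_r(x,y)\sim A_{x,y}\sqrt{R-r}.
\]
\end{theorem}

\begin{theorem}\label{thm:llt}
For all $x,y\in\Gamma$ there is $C_{x,y}>0$ such that
\[
  p^n(x,y)\sim C_{x,y}R^{-n}n^{-3/2}.
\]
Here $n\to\infty$ without restriction if the walk is aperiodic, and
through the integers with the parity of $d(x,y)$ otherwise.
\end{theorem}

As in \cite{GL,G}, the heart of the matter is to compare
\begin{equation}\label{eq:etaT}
  \eta(r)=\sum_xG_r(1,x)^2\quad\text{and}\quad
  T(r)=\sum_{x,y}G_r(1,x)G_r(x,y)G_r(y,1),
\end{equation}
which are essentially the first two derivatives of $G_r(1,1)$. Those
papers prove that $T/\eta^3$ converges by coding geodesics with the Cannon
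automaton and studying a family of transfer operators. We regard $T(r)$ as
a sum over triangles modulo $\Gamma$ and unfold it with a partition of
unity. This gives an exact formula, \eqref{eq:unfold} below, for
$T/\eta^3$ as the integral of a continuous function against the third
power of a probability measure $\nu_r$. It then suffices to show that
$\nu_r$ converges, which the classical shadow argument does.

Translating a triangle to its center already gives the rough estimate
$T\asymp\eta^3$ in \cite[\S3.1]{G}. The limit of $\nu_r$, the resulting
invariant measure on triples of boundary points, and the formula for
$C_{x,y}$ are the discrete counterparts of objects found by Ledrappier and
Lim \cite{LL} for Brownian motion in negative curvature. Their proof uses
uniform rapid mixing of the geodesic flow. The final Tauberian step is
that of \cite{GL}.

\begin{note}
Besides the facts quoted above and standard hyperbolic geometry, we use
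only the spectral theorem, the Poisson--Martin representation and
Karamata's theorem. No result of \cite{GL} or \cite{G} is assumed. On the
way to Theorem~\ref{thm:exponent}, \cite{GL} also shows that
$\sum_{|x|=m}G_R(1,x)^2$ converges in the Fuchsian case, and counts the
points where $G_R(1,\cdot)$ exceeds a given level. We neither need nor
reprove that result; our argument shows only that these sums are bounded
away from $0$ and $\infty$.
\end{note}

\section{Preliminaries}

Positive constants $C$, $c$ and $\varrho<1$ may change from line to line.
They depend only on the walk and on any parameters shown as subscripts,
and never on $r\in[1,R]$. We write $f\asymp g$ if $cg\le f\le Cg$. The
ball and the sphere of radius $n$ about $1$ are $B_n$ and $S_n$.

\subsection{Hyperbolic geometry}
Let $(x|y)_z=\frac12(d(x,z)+d(y,z)-d(x,y))$ and $(x|y)=(x|y)_1$, and note
that $(1|y)_z=|z|-(z|y)$. We use the following standard facts
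\cite{GH}, \cite[Ch.~III.H]{BH}, valid for suitable $\delta,\varepsilon>0$.

\begin{enumerate}
\item[(H1)] $(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta$ for all $x,y,z,w$.
\item[(H2)] Any geodesic $[xy]$ passes within $(x|y)_w+\delta$ of $w$.
Any triple $x,y,z$ has a \emph{center}, that is, a point $w\in\Gamma$ with
$(x|y)_w,(y|z)_w,(z|x)_w\le\delta$.
\item[(H3)] There is a \emph{visual metric} $\dv$ on $\Gamma$ with
\[
  \tfrac12e^{-\varepsilon(x|y)}\le\dv(x,y)\le e^{-\varepsilon(x|y)}
  \qquad(x\ne y).
\]
Its completion is the compact space $\bG$, on which $\Gamma$ acts by
homeomorphisms. The boundary is infinite, each of its points is the limit
of a geodesic ray from $1$, and every orbit in it is dense.
\end{enumerate}
We write $\Delta=\{(\xi,\xi):\xi\in\partial\Gamma\}$. By (H3), $(x|y)$ is
bounded on a subset of $\Gamma^2$ if and only if the closure of this
subset in $\bG^2$ misses $\Delta$.

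\subsection{Paths and the Green operator}
A path $\gamma=(x_0,\dots,x_m)$ has weight
$w_r(\gamma)=\prod_{i=1}^mrp(x_{i-1},x_i)$, and $G_r(x,y)$ is the total
weight of the paths from $x$ to $y$. We consider only paths of positive
weight, so $d(x_{i-1},x_i)\le1$. The function $G_r$ is symmetric,
invariant under left translation, and continuous in $r\in[1,R]$. The paths
from $x$ that end at their first visit to $z$ have total weight
$G_r(x,z)/G_r(1,1)$. Splitting paths at that visit, and considering a
single geodesic path, we get respectively
\begin{equation}\label{eq:trivial}
  G_r(x,z)G_r(z,y)\le G_R(1,1)G_r(x,y),\qquad G_r(x,y)\ge c^{d(x,y)} .
\end{equation}
By Cauchy--Schwarz, $p^{2n}(1,x)$ and $p^{2n+1}(1,x)$ are at most
$p^{2n}(1,1)$. Since $p^n(1,x)=0$ for $n<|x|$, it follows that
\begin{equation}\label{eq:c0}
  G_R(1,x)\le(1+R)\sum_{2n\ge|x|-1}R^{2n}p^{2n}(1,1)\longrightarrow0
  \quad\text{as }|x|\to\infty .
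\end{equation}

The Markov operator $\PP$ on $\ell^2(\Gamma)$ is self-adjoint with norm
$1/R$. Its entries are nonnegative, so $1/R$ belongs to its spectrum. Thus
for $r<R$ the function $G_r$ is the kernel of the positive operator
$\GG_r=(I-r\PP)^{-1}$, and
\begin{equation}\label{eq:norm}
  \norm{\GG_r}=(1-r/R)^{-1}.
\end{equation}

\subsection{Rapid decay}
The next inequality is due to Jolissaint \cite{J} and de la Harpe
\cite{dlH}. We include the usual proof by centers (compare \cite{CR}).
Here $f*h(y)=\sum_xf(x)h(x^{-1}y)$.

\begin{lemma}\label{lem:rd}
$\norm{f*h}_2\le C\norm{(1+|\cdot|)^3f}_2\,\norm h_2$ for all
$f,h\in\ell^2(\Gamma)$.
\end{lemma}

\begin{proof}
Let $f,h,k\ge0$, with $f$ supported in $B_m$. To a pair $(x,y)$ with
$|x|\le m$ attach a center $w$ of $1,x,y$ and the triple
$(a_1,a_2,a_3)=(w^{-1},w^{-1}x,w^{-1}y)$. This triple determines $(x,y)$,
has center $1$, and satisfies $|a_1|+|a_2|\le m+2\delta$. For a function
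$\phi$, put $M_\phi(a,b)=\phi(a^{-1}b)$ if $(a|b)\le\delta$ and
$|a|\le m+2\delta$, and $M_\phi(a,b)=0$ otherwise. By Cauchy--Schwarz,
\begin{align*}
  \langle f*h,k\rangle
  &\le\sum_{a_1,a_2,a_3}M_f(a_1,a_2)M_h(a_2,a_3)M_k(a_1,a_3)\\
  &\le\norm{M_f}_2\norm{M_h}_2\norm{M_k}_2 ,
\end{align*}
the norms being those of $\ell^2(\Gamma^2)$. If $M_\phi(a,au)\ne0$, then
by (H2) the point $a^{-1}\in B_{m+2\delta}$ lies within $2\delta$ of a
fixed geodesic $[1u]$. For given $u$ this leaves at most $C(1+m)$ choices
of $a$, so $\norm{M_\phi}_2^2\le C(1+m)\norm\phi_2^2$. Hence
$\norm{f*h}_2\le C(1+m)^{3/2}\norm f_2\norm h_2$. For general $f$, apply
this to each $|f|\one_{S_m}$ and sum, using Cauchy--Schwarz and
$\sum(1+m)^{-3}<\infty$.
\end{proof}

\section{Ancona's inequalities}

\subsection{A Hardy inequality}
The first lemma says that the path weights can be increased by a small
decaying potential without making the Green's function infinite.

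\begin{lemma}\label{lem:hardy}
There is $\alpha\in(0,1]$ such that, with
$V(x)=\alpha e^{-\varepsilon|x|/2}$, for all $a,b\in\Gamma$,
\begin{equation}\label{eq:potential}
  \sum_{\gamma}w_R(\gamma)\prod_{i=0}^m\bigl(1+V(x_i)\bigr)\le2G_R(1,1),
\end{equation}
where the sum is over all paths $\gamma=(x_0,\dots,x_m)$ from $a$ to $b$.
\end{lemma}

\begin{proof}
Let $r<R$, $\HH=\GG_r^{1/2}$ and $h=\HH\one_{\{1\}}$. Since $\HH$ commutes
with left translations, $\HH u=u*h$. Moreover
$\norm h_2^2=G_r(1,1)\le G_R(1,1)$. Regarding $V$ as a multiplication
operator, Lemma~\ref{lem:rd} gives
\[
  \norm{\HH V^{1/2}u}_2\le C\norm{(1+|\cdot|)^3V^{1/2}u}_2
  \le C\alpha^{1/2}\norm u_2 .
\]
So we can choose $\alpha$, independently of $r$, for which the Hardy
inequality $\norm{\HH V\HH}=\norm{\HH V^{1/2}}^2\le\frac12$ holds.

Now expand the product in \eqref{eq:potential}, with $r$ in place of $R$,
as in the familiar Birman--Schwinger expansion. Each term marks some $k$
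times, and these cut the path into $k+1$ pieces. The sum is therefore at
most
\[
  \sum_{k\ge0}\bigl[\GG_r(V\GG_r)^k\bigr](a,b)
  =\sum_{k\ge0}\bigl\langle\HH\one_{\{a\}},(\HH V\HH)^k\,\HH\one_{\{b\}}\bigr\rangle
  \le2\norm h_2^2 .
\]
Let $r\uparrow R$.
\end{proof}

\begin{corollary}\label{cor:superexp}
Let $s_n=e^{-\varepsilon n/4}$. If $\dv(a,b)\ge s_n$, then the paths from
$a$ to $b$ that stay in $\{|x|\ge n\}$ have total $w_R$-weight at most
$Ce^{-c/s_n}$.
\end{corollary}

\begin{proof}
Along such a path $(x_{i-1}|x_i)\ge|x_i|-1$, so by (H3)
\[
  s_n\le\dv(a,b)\le e^{\varepsilon}\sum_ie^{-\varepsilon|x_i|}
  \le Cs_n^2\sum_iV(x_i).
\]
Since $1+V\ge e^{V/2}$, the product in \eqref{eq:potential} is at least
$e^{c/s_n}$.
\end{proof}

\subsection{Boundedness of the Na\"im kernel}
The \emph{Na\"im kernel} \cite{naim} is the symmetric function
\[
  \Theta_r(x,y)=\frac{G_r(x,y)}{G_r(x,1)G_r(1,y)} .
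\]
By \eqref{eq:trivial}, $\Theta_r\ge1/G_R(1,1)$. Ancona's inequalities are
the matching upper bound.

\begin{proposition}\label{prop:bounded}
If $(x|y)\le L$, then $\Theta_r(x,y)\le C_L$.
\end{proposition}

\begin{proof}
Suppose first that $|x|=n+1\ge|y|$ and $\dv(x,y)\ge s_n$. For $a\in S_n$,
let $F(a)$ be the $w_r$-weight of the paths from $x$ to $a$ that meet
$B_n$ only at their last point. Let $E$ be the weight of the paths from
$x$ to $y$ that miss $B_n$. Then
\[
  G_r(x,y)=E+\sum_{a\in S_n}F(a)G_r(a,y),\qquad
  G_r(x,1)=\sum_{a\in S_n}F(a)G_r(a,1).
\]
By Corollary~\ref{cor:superexp}, $E\le Ce^{-c/s_n}$, and $F(a)$ obeys the
same bound if $\dv(x,a)>s_n$. Also $G_r$ is bounded, $|S_n|\le C^n$ and
$G_r(x,1)G_r(1,y)\ge c^{n+1}$. Hence
\[
  \Theta_r(x,y)\le e_n+\sum_{\substack{a\in S_n\\ \dv(x,a)\le s_n}}
  \frac{F(a)G_r(a,1)}{G_r(x,1)}\,\Theta_r(a,y),
  \qquad e_n=C^{n+1}e^{-c/s_n},
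\]
and $\sum e_n<\infty$. The coefficients of the $\Theta_r(a,y)$ add up to
at most $1$. The sum is not empty, since it includes the neighbor of $x$
on $[1x]$. So there is a point $a$ with
\begin{equation}\label{eq:step}
  |a|=n,\qquad\dv(x,a)\le s_n,\qquad\Theta_r(x,y)\le\Theta_r(a,y)+e_n .
\end{equation}

Choose $N\ge L$ with $3\sum_{n\ge N}s_n\le\frac12e^{-\varepsilon L}$. Let
$(x|y)\le L$. If $x,y$ are not both in $B_N$, then $x\ne y$, and so
$\dv(x,y)\ge3\sum_{n\ge N}s_n$. Use \eqref{eq:step} repeatedly, always
moving the point farther from $1$ (either one in case of a tie), until
both points are in $B_N$. Each $n\ge N$ is used at most twice. The visual
distance between the two points therefore stays at least
$\sum_{n\ge N}s_n$, so every step is legitimate. We conclude that
\[
  \Theta_r(x,y)\le\max_{B_N\times B_N}\Theta_r+2\sum_ne_n\le C_L .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ancona}]
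By translation invariance, Proposition~\ref{prop:bounded} says that
\begin{equation}\label{eq:ancona}
  G_r(x,y)\le C_L\,G_r(x,z)G_r(z,y)\qquad\text{if }(x|y)_z\le L .
\end{equation}
The case $L=0$ is (B); call its constant $C_0$. By \eqref{eq:c0} there is
$m\ge1$ such that $C_0G_R(1,\cdot)\le\frac12$ on $S_m$. Cutting $[1x]$
into pieces of length $m$ gives
$G_R(1,x)\le C\,2^{-\lfloor|x|/m\rfloor}$, which is (A).
\end{proof}

\begin{corollary}\label{cor:tripod}
The ratio $Q_r(x,z,y)=G_r(x,z)G_r(z,y)/G_r(x,y)$ is at most
$C\varrho^{(x|y)_z}$. It is at least $1/C_L$ if $(x|y)_z\le L$.
\end{corollary}

\begin{proof}
The lower bound is \eqref{eq:ancona}. For the upper bound, factor all
three Green's functions at a center $w$ of $x,y,z$, using
\eqref{eq:ancona} in the numerator and \eqref{eq:trivial} in the
denominator. This gives $Q_r(x,z,y)\le CG_r(z,w)^2$. Now use (A) and
$(x|y)_z\le(x|y)_w+d(z,w)\le\delta+d(z,w)$.
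\end{proof}

\subsection{H\"older continuity and the Martin boundary}

\begin{proposition}\label{prop:holder}
There is $\varrho<1$ such that, for every $L$, if $(x|y)\le L$ and
$(x'|y)\le L$, then
\[
  |\Theta_r(x,y)-\Theta_r(x',y)|\le C_L\,\varrho^{(x|x')} .
\]
\end{proposition}

\begin{proof}
Let $Y_n$ be the Doob transform of the walk, with transition probabilities
$rp(a,b)G_r(b,1)/G_r(a,1)$. These add up to $1$ except at $a=1$, where the
chain may be killed. Starting from $a$, it visits $z$ with probability
\[
  \pi(a,z)=Q_r(a,z,1)/G_r(1,1).
\]
In particular it reaches $1$ almost surely. The function
$u=\Theta_r(\cdot,y)$ is harmonic for $Y_n$ off $\{1,y\}$.

For $0\le k\le|x|$, let $z_k$ be the point of $[1x]$ at distance $k$ from
$1$, and let $U_k=\{a:(a|x)\ge k\}$. If $a\in U_k$, then
$(a|z_k)\ge k-\delta$ by (H1), that is, $(a|1)_{z_k}\le\delta$. If
$b\notin U_{k-M}$, then $(b|z_k)\le(b|x)<k-M$, that is, $(b|1)_{z_k}>M$.
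By Corollary~\ref{cor:tripod} there are thus $\theta>0$ and an integer
$M$, depending only on the walk, such that
\begin{equation}\label{eq:hit}
  \pi(a,z_k)\ge2\theta\ \text{ for }a\in U_k,\qquad
  \pi(b,z_k)\le\theta\ \text{ for }b\notin U_{k-M}.
\end{equation}

Fix an integer $k_0>L+\delta$. We may assume $(x|x')\ge k_0$, since
otherwise Proposition~\ref{prop:bounded} suffices. The set $U_{k_0}$
contains neither $1$ nor $y$, and on it $(a|y)\le L+\delta$ by (H1). So
$u$ is harmonic there and bounded by $C_{L+\delta}$.

Let $k_0+M+1\le k\le|x|$. Start the chain at $a\in U_k$ and stop it at the
first time $\tau$ when it is at $z_k$ or outside $U_{k-M}$. This time is
finite because the chain reaches $1$. One step changes $(\,\cdot\,|x)$ by
at most $1$, so the stopped chain stays in $U_{k-M-1}\subset U_{k_0}$, and
$u(a)=E^au(Y_\tau)$. By \eqref{eq:hit} and the Markov property,
\[
  2\theta\le\pi(a,z_k)\le P^a\{Y_\tau=z_k\}+\theta .
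\]
Hence, for every $a\in U_k$, the value $u(a)$ is $\theta u(z_k)$ plus
$1-\theta$ times an average of values of $u$ on $U_{k-M-1}$. Therefore
\[
  \osc_{U_k}u\le(1-\theta)\osc_{U_{k-M-1}}u .
\]
Iterate from $k=\lfloor(x|x')\rfloor$, for which $x,x'\in U_k$. The result
follows with $\varrho=(1-\theta)^{1/(M+1)}$.
\end{proof}

\begin{corollary}\label{cor:continuous}
The function $(r,x,y)\mapsto\Theta_r(x,y)$ extends continuously to
$[1,R]\times(\bG^2\setminus\Delta)$. For each $x\in\Gamma$, the function
$(r,y)\mapsto K_r(x,y)$ extends continuously to $[1,R]\times\bG$, and
\begin{equation}\label{eq:holderK}
  |K_r(x,y)-K_r(x,y')|\le C_x\,\dv(y,y')^\beta\qquad(y,y'\in\bG),
\end{equation}
where $\beta>0$ depends only on the walk.
\end{corollary}

\begin{proof}
Each point of $\bG^2\setminus\Delta$ has a product neighborhood in which
$(x|y)$ is bounded. There, by Proposition~\ref{prop:holder} and (H3),
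$\Theta_r$ is H\"older continuous in each variable, with exponent
$\beta=\varepsilon^{-1}\log(1/\varrho)$ and uniformly in $r$. It is also
continuous in $r$ at each point of the dense set $\Gamma^2$. This gives
the first claim. For the second, note that
$K_r(x,y)=G_r(x,1)\Theta_r(x,y)$ and $(x|y)\le|x|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:martin}]
The quantitative statements follow from \eqref{eq:holderK}, since
$\dv(y_n,\xi)\le e^{-\varepsilon n}$. The functions $K_r(\cdot,\xi)$,
$\xi\in\partial\Gamma$, are positive and $r$-harmonic, because the walk
has finite range. For a ray $y_n$ from $1$ to $\xi$ and
$\zeta\in\partial\Gamma$, put
\[
  \phi_n(\zeta)=G_r(1,y_n)K_r(y_n,\zeta)=\lim_{y\to\zeta}Q_r(1,y_n,y).
\]
By Corollary~\ref{cor:tripod}, $\phi_n\le C$ and $\phi_n(\xi)\ge c$. If
$\zeta\ne\xi$, then $(y_n|y)$ is bounded for all $n$ and all $y$ near
$\zeta$, so $\phi_n(\zeta)\to0$. Thus
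$K_r(\cdot,\zeta)\ne K_r(\cdot,\xi)$. The map
$\xi\mapsto K_r(\cdot,\xi)$ is therefore a continuous bijection from the
compact space $\partial\Gamma$ onto the Martin boundary, hence a
homeomorphism.

By the Poisson--Martin theorem \cite[\S24]{woess}, every positive
$r$-harmonic function is the integral of $K_r(\cdot,\zeta)$ against a
finite measure carried by the minimal points. Let $\lambda$ be such a
measure for $K_r(\cdot,\xi)$. Then
$c\le\phi_n(\xi)=\int\phi_n\,d\lambda$, and dominated convergence forces
$\lambda\{\xi\}>0$. So $\xi$ is minimal.
\end{proof}

\section{The critical exponent}

For $r<R$, the sums \eqref{eq:etaT} are the matrix entries
$\eta(r)=\GG_r^2(1,1)$ and $T(r)=\GG_r^3(1,1)$. Differentiating the
resolvent gives the differential equations used in \cite{GL}:
\begin{equation}\label{eq:ode}
  (r\GG_r)'=\GG_r^2,\qquad\text{hence}\qquad(r^2\eta(r))'=2rT(r).
\end{equation}

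\subsection{The conformal measure}

\begin{lemma}\label{lem:diverge}
$\eta(r)\to\infty$ as $r\uparrow R$.
\end{lemma}

\begin{proof}
Let $b_m=\sum_{x\in S_m}G_R(1,x)^2$. By Ancona's inequalities,
$b_{m+n}\le Cb_mb_n$. If $\sum b_m$ were finite, then $Cb_m<1$ for some
$m\ge1$, and $b_m$ would decay exponentially. Now $\GG_r$ is convolution
by the symmetric function $G_r(1,\cdot)$, and inversion exchanges left and
right convolution. So Lemma~\ref{lem:rd} would give
\[
  \norm{\GG_r}\le C\norm{(1+|\cdot|)^3G_R(1,\cdot)}_2<\infty
  \qquad\text{for all }r<R,
\]
contrary to \eqref{eq:norm}. Thus $\sum b_m=\infty$, and the lemma follows
by monotone convergence.
\end{proof}

For $r<R$, define a probability measure $\nu_r$ on $\bG$, carried by
$\Gamma$, by
\[
  \nu_r\{x\}=G_r(1,x)^2/\eta(r).
\]
Call a probability measure $\nu$ on $\partial\Gamma$ \emph{conformal} if
$g_*\nu=K_R(g,\cdot)^2\,\nu$ for all $g\in\Gamma$. The next proof is the
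argument of Patterson and Sullivan \cite{patterson,sullivan}; see
\cite{coornaert} for hyperbolic groups.

\begin{proposition}\label{prop:conformal}
There is a unique conformal measure $\nu$. Its support is
$\partial\Gamma$, and $\nu_r\to\nu$ weakly as $r\uparrow R$.
\end{proposition}

\begin{proof}
We have $g_*\nu_r=K_r(g,\cdot)^2\nu_r$. By Lemma~\ref{lem:diverge} and
Corollary~\ref{cor:continuous}, every weak limit point of $\nu_r$ is
carried by $\partial\Gamma$ and is conformal. It remains to prove
uniqueness and full support. Let $\nu$ be any conformal measure; no
constant below depends on $\nu$.

If $W\subset\partial\Gamma$ is open and nonempty, finitely many translates
$g^{-1}W$ cover $\partial\Gamma$, and $\nu(g^{-1}W)\le C_g\nu(W)$. Hence
$\nu(W)\ge c_W>0$.

Fix open sets $W_1,W_2\subset\bG$ that meet $\partial\Gamma$ and have
disjoint closures. Fix $L\ge\delta$ such that $(y_1|y_2)\le L-\delta$ for
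all $y_i\in W_i\cap\Gamma$. The \emph{shadow} of $g\in\Gamma$ is the Borel
set
\[
  O_g=\Bigl\{\xi\in\partial\Gamma:\ \limsup_{y\to\xi}\,(1|y)_g\le L\Bigr\}.
\]
By (H1), $(g^{-1}|\,\cdot\,)\le L$ throughout $W_i\cap\Gamma$ for at least
one $i$. Then $g^{-1}O_g\supset W_i\cap\partial\Gamma$, and so
$\nu(g^{-1}O_g)\asymp1$. On $O_g$ we have
$K_R(g,\cdot)\asymp1/G_R(1,g)$, by Corollary~\ref{cor:tripod}. Since
$\nu(g^{-1}O_g)=\int_{O_g}K_R(g,\cdot)^2\,d\nu$, we get
\begin{equation}\label{eq:shadow}
  \nu(O_g)\asymp G_R(1,g)^2 .
\end{equation}

The shadows of the points of $S_m$ cover $\partial\Gamma$, since by (H1)
$\xi\in O_g$ whenever $g$ is on a ray from $1$ to $\xi$. The cover has
bounded multiplicity: if $g,g'\in S_m$ and $O_g$ meets $O_{g'}$, then
$(g|g')\ge m-L-\delta$, that is, $d(g,g')\le2L+2\delta$. Finally, $O_g$
lies within visual distance $e^{-\varepsilon(m-L)}$ of $g$. So
\eqref{eq:shadow} gives $\sum_{g\in S_m}G_R(1,g)^2\asymp1$ and, for every
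continuous $f\ge0$ on $\bG$,
\[
  \int f\,d\nu\asymp\limsup_{m\to\infty}\sum_{g\in S_m}f(g)G_R(1,g)^2 ,
\]
with constants independent of $f$. The right side does not involve $\nu$.
Thus there is $c>0$ such that $\nu\ge c\nu'$ for any two conformal
measures.

Given $\nu$ and $\nu'$, let $t\le1$ be the largest number with
$\nu\ge t\nu'$. If $t<1$, then $(\nu-t\nu')/(1-t)$ is conformal and so
dominates $c\nu'$, which contradicts the choice of $t$. Hence $t=1$ and
$\nu=\nu'$.
\end{proof}

\subsection{Unfolding the sum over triangles}
Let $\TT$ be the set of triples $\xx=(x_1,x_2,x_3)\in\bG^3$ in which no
boundary point occurs twice. It is open and invariant under the diagonal
action of $\Gamma$. The next lemma expresses the familiar fact that this
action is proper and co-compact.

\begin{lemma}\label{lem:partition}
There is a continuous function $\chi\ge0$ with compact support in $\TT$
such that $\sum_{g\in\Gamma}\chi(g\xx)=1$ for all $\xx\in\TT$.
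\end{lemma}

\begin{proof}
For $\xx\in\Gamma^3$ let $\ell(\xx)=\max_{i\ne j}(x_i|x_j)$. A subset of
$\Gamma^3$ is relatively compact in $\TT$ exactly when $\ell$ is bounded
on it. Suppose that $\ell(\xx)\le L$ and $\ell(g^{-1}\xx)\le L$. By (H1),
at most one index $i$ has $(x_i|g)_1>L+\delta$, and at most one has
$(x_i|1)_g>L+\delta$. A remaining index gives
\[
  |g|=(x_i|g)_1+(x_i|1)_g\le2L+2\delta .
\]
Since $\Gamma^3$ is dense in $\TT$, a relatively compact open subset of
$\TT$ meets only finitely many of its translates. So the translates of any
compact set form a locally finite family.

Let $D$ be the closure of $\{\ell\le\delta\}$, a compact subset of $\TT$.
The union of its translates is closed in $\TT$, and contains $\Gamma^3$
because every triple has a center. It is therefore all of $\TT$. Take a
continuous, compactly supported $\psi\ge0$ on $\TT$ that is positive on
$D$, and set $\chi(\xx)=\psi(\xx)/\sum_g\psi(g\xx)$.
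\end{proof}

\begin{proposition}\label{prop:cubic}
As $r\uparrow R$, the ratio $T(r)/\eta(r)^3$ converges to a number
$\kappa\in(0,\infty)$.
\end{proposition}

\begin{proof}
Insert $1=\sum_g\chi(g,gx,gy)$ in the definition of $T(r)$. The map
$(g,x,y)\mapsto(g,gx,gy)$ is a bijection of $\Gamma^3$, so
\[
  T(r)=\sum_{\xx\in\Gamma^3}\chi(\xx)\,G_r(x_1,x_2)G_r(x_2,x_3)G_r(x_3,x_1).
\]
Writing each factor as $\Theta_r(x_i,x_j)G_r(1,x_i)G_r(1,x_j)$, we obtain
\begin{equation}\label{eq:unfold}
  \frac{T(r)}{\eta(r)^3}=\int\chi(\xx)\,
  \Theta_r(x_1,x_2)\Theta_r(x_2,x_3)\Theta_r(x_3,x_1)\,
  d\nu_r^{\otimes3}(\xx).
\end{equation}
The integrand, extended by $0$ outside $\TT$, is continuous on
$[1,R]\times\bG^3$ by Corollary~\ref{cor:continuous}. By
Proposition~\ref{prop:conformal} the integral converges to
\[
  \kappa=\int\chi(\xx)\,\Theta_R(x_1,x_2)\Theta_R(x_2,x_3)\Theta_R(x_3,x_1)\,
  d\nu^{\otimes3}(\xx)<\infty .
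\]
By Lemma~\ref{lem:partition}, $\chi$ is positive at some triple of
distinct boundary points. Since $\nu$ has full support and $\Theta_R>0$,
it follows that $\kappa>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
The function $(r^2\eta)^{-2}$ tends to $0$ as $r\uparrow R$. By
\eqref{eq:ode}, its derivative is $-4r^{-5}T/\eta^3$, which tends to
$-4\kappa R^{-5}$. Integration gives $\eta(r)^{-2}\sim4\kappa(1-r/R)$.
Next,
\[
  \frac{\GG_r^2(x,y)}{\eta(r)}=\int K_r(x,\cdot)K_r(y,\cdot)\,d\nu_r
  \longrightarrow\Phi(x,y):=\int K_R(x,\cdot)K_R(y,\cdot)\,d\nu>0 .
\]
Therefore
\begin{equation}\label{eq:square}
  \GG_r^2(x,y)\sim\frac{\Phi(x,y)}{2\sqrt\kappa}\,(1-r/R)^{-1/2}.
\end{equation}
By \eqref{eq:ode}, $r\frac d{dr}G_r(x,y)=\GG_r^2(x,y)-G_r(x,y)$, and the
last term is bounded. This proves the first formula of the theorem, with
$A_{x,y}=\Phi(x,y)/\sqrt{\kappa R}$. The second follows by integration.
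\end{proof}

\section{Asymptotics of the transition probabilities}

We follow the Tauberian argument of \cite[\S9]{GL}. Karamata's theorem
\cite[Corollary~1.7.3]{BGT}, in the case we need, says that if $a_n\ge0$
and $\sum a_ns^n\sim A(1-s)^{-1/2}$ as $s\uparrow1$, with $A>0$, then
$\sum_{k<n}a_k\sim2A\sqrt{n/\pi}$.

\begin{lemma}\label{lem:tauber}
If $q_n\ge0$ is nonincreasing and $\sum(n+1)q_ns^n\sim A(1-s)^{-1/2}$ as
$s\uparrow1$, with $A>0$, then $q_n\sim A\pi^{-1/2}n^{-3/2}$.
\end{lemma}

\begin{proof}
For $t>1$, Karamata's theorem and monotonicity give
\[
  \frac{2A}{\sqrt\pi}(\sqrt t-1)\sqrt n\sim\sum_{n\le k<tn}(k+1)q_k
  \le(1+o(1))\,\frac{t^2-1}2\,n^2q_n .
\]
Letting $t\downarrow1$, we get $\liminf n^{3/2}q_n\ge A/\sqrt\pi$. The
range $tn\le k<n$ with $t\uparrow1$ bounds the upper limit in the same
way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:llt}]
By the spectral theorem for $R\PP$, there are finite signed measures
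$\sigma_{x,y}$ on $[-1,1]$ with $R^np^n(x,y)=\int t^n\,d\sigma_{x,y}(t)$.
Put $q_n(x,y)=\int_{(0,1]}t^n\,d\sigma_{x,y}(t)$. For $0\le s<1$,
\[
  \sum_n(n+1)q_n(x,y)s^n=\int_{(0,1]}\frac{d\sigma_{x,y}(t)}{(1-st)^2}
  =\GG_{Rs}^2(x,y)+O(1).
\]
The measure $\sigma_{x,x}+\sigma_{x,y}$ is positive, being half the
spectral measure of $\one_{\{x\}}+\one_{\{y\}}$. So
$q_n(x,x)+q_n(x,y)$ is nonnegative and nonincreasing. Apply
Lemma~\ref{lem:tauber} and \eqref{eq:square} to this sequence, first for
$y=x$ and then for general $y$. This gives
\begin{equation}\label{eq:qn}
  q_n(x,y)\sim\frac{\Phi(x,y)}{2\sqrt{\pi\kappa}}\,n^{-3/2}.
\end{equation}

Suppose that the walk is aperiodic, so that $\theta=R^kp^k(1,1)>0$ for
some odd $k$. The operator $\mathbb B=(R\PP)^k-\theta I$ has nonnegative
entries. Hence, for real $u\in\ell^2(\Gamma)$,
\[
  -\langle\mathbb Bu,u\rangle\le\langle\mathbb B|u|,|u|\rangle
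  \le(1-\theta)\norm u_2^2 .
\]
Thus $(R\PP)^k\ge(2\theta-1)I$, and the spectrum of $R\PP$ is bounded away
from $-1$. (This standard argument replaces the theorem of Cartwright
\cite{cartwright} used in \cite{GL}.) It follows that
$R^np^n(x,y)-q_n(x,y)$ is exponentially small, and \eqref{eq:qn} proves
the theorem with $C_{x,y}=\Phi(x,y)/(2\sqrt{\pi\kappa})$.

If the walk is not aperiodic, then $p^n(x,y)=0$ unless $n\equiv d(x,y)$
modulo $2$. A measure on $[-1,1]$ is determined by its moments, so
$\sigma_{x,y}$ is even or odd under $t\mapsto-t$ according to the parity
of $d(x,y)$. Hence $R^np^n(x,y)=2q_n(x,y)$ for $n\ge1$ of that parity, and
the theorem holds with $C_{x,y}=\Phi(x,y)/\sqrt{\pi\kappa}$.
\end{proof}

\begin{note}
The constants can be checked on simple random walk on a free group, whose
Cayley graph is a tree of degree $q+1$. There
$G_R(1,x)=gq^{-|x|/2}$ with $g=2q/(q-1)$, the measure $\nu$ is uniform,
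and $\chi$ may be taken to be the indicator of the triples with median
$1$. On these triples each Na\"im kernel equals $1/g$, so
$\kappa=g^{-3}q(q-1)/(q+1)^2$. We recover the classical formula
\[
  p^{2n}(1,1)\sim\frac{q(q+1)}{\sqrt\pi\,(q-1)^2}\,R^{-2n}n^{-3/2}.
\]
\end{note}

\end{document}
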